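\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\V}{\mathbb V}\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}
\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}
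\newcommand{\fk}{\mathfrak k}\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Precise asymptotics for multi-scale SPDEs]
{Precise Laplace Asymptotics for Multi-Scale Stochastic Partial Differential Equations in All Scaling Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute exponential functionals of the slow component of a coupled multi-scale SPDE up to a factor $1+o(1)$. The result is uniform in the ratio of the time-scale parameter $\delta$ to the noise intensity $\eps$, so one formula covers $\delta\ll\eps$, $\delta\asymp\eps$ and $\delta\gg\eps$. The prefactor combines a Fredholm determinant with an explicit contribution of the fast motion. It follows that the averaged equation, which gives the correct exponential rate as soon as $\delta\ll\eps$, gives the correct asymptotics only when $\delta\ll\eps^2$. The slow component can be a 2D Navier--Stokes or Cahn--Hilliard equation, and the fast one a bistable Allen--Cahn equation driven by space-time white noise.

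\medskip\noindent
\textbf{Keywords}: SPDE, multi-scale, Laplace asymptotics, large deviations, averaging
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Models in climate dynamics, fluid mechanics and chemical kinetics often couple a slow variable to a rapidly fluctuating one. The usual simplification replaces the fast variable by its equilibrium average. Rare events, however, come from atypical fluctuations, and one would like to know how accurately the averaged model predicts them. We study this question for the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX_t&=[\fA_1(X_t)+\ff(X_t,Y_t)]dt+\sqrt\eps\,\fB_1(X_t)dW^1_t,&X_0&=x_0,\\
dY_t&=\tfrac1\delta[\fA_2(Y_t)+\fB_2(Y_t)\fg(X_t,Y_t)]dt+\tfrac1{\sqrt\delta}\fB_2(Y_t)dW^2_t,&Y_0&=y_0.
\end{aligned}\right.
\end{equation}
Here $W^1,W^2$ are independent cylindrical Wiener processes, $\eps\ge0$, $\delta>0$, and $X=X^{\eps,\delta}$. One speaks of Regime 1, 2 or 3 according as $\delta/\eps$ tends to zero, to a positive number or to infinity.

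In finite dimensions, the large deviation principle (LDP) for such systems goes back to Freidlin \cite{Fr}; see \cite{Li,Ve,FK,Ki,DS,Pu,BGTV} for later developments. For SPDEs we refer to \cite{WRD} and to the results in Regime 1 of \cite{HSS,HLL}. Our starting point is the paper of Hong, Liu and Yang \cite{HLY}. For fully local monotone slow equations, they show that in Regime 1 the rate function is that of the averaged equation. Both \cite{HSS} and \cite{HLY} leave the other two regimes open, because the invariant measure of the fast motion then depends on the control.

An LDP determines a rare event only up to a factor $e^{o(1/\eps)}$. For equations with one time scale this factor is found by Laplace's method on path space; see \cite{Az,BA} for diffusions and \cite{RT,FKl} for SPDEs. The analogous results for sums of independent vectors and for occupation measures of Markov processes are in \cite{Bo,BDT}. For coupled slow and fast motions, the closest results we know are Bakhtin's Cram\'er-type asymptotics (see \cite{Ba} and the discussion in \cite{Ki}). They concern the end point of a finite-dimensional slow motion and have only one small parameter.

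Let $F$ be a smooth functional of the slow path. Let $\hbar\to0$ be the scale at which it is observed, and put
\[
\nu=(\theta,\gamma):=(\eps/\hbar,\ \delta/\hbar).
\]
The three regimes correspond to $\nu\to(1,0)$, $\nu\to(1,\gamma)$ with $\gamma>0$, and $\nu\to(0,1)$. Under the usual non-degeneracy condition on the optimal path, Theorem \ref{t1} states that
\begin{equation}\label{main}
\E\exp\{F(X^{\eps,\delta})/\hbar\}=e^{\Lambda(\nu)/\hbar}\big(\fc(\nu)+o(1)\big)
\end{equation}
locally uniformly in $\nu$, with explicit $\Lambda$ and $\fc$. No such condition is needed for small multiples of $F$, whatever the ratio $\delta/\eps$. As far as we know, \eqref{main} is new even for ordinary diffusions.

The uniformity in $\nu$ reveals a threshold that the LDP cannot see. Let $\bar X^\eps$ solve the averaged equation. Theorem \ref{t2} shows that in Regime 1
\[
\frac{\E e^{F(X^{\eps,\delta})/\eps}}{\E e^{F(\bar X^\eps)/\eps}}
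=\exp\Big\{\frac{\delta}{\eps^2}\big(\Lambda_1+O(\delta/\eps)\big)+o(1)\Big\},
\]
where $\Lambda_1\ge0$ is a Green--Kubo integral along the optimal path. Thus for $\eps^2\ll\delta\ll\eps$ the averaged model has the right rate function but is typically too small by an unbounded factor.

The proof rests on an exact change of measure. It is built from the principal eigenfunction of the frozen fast generator, evaluated at the true slow state and the deterministic optimal momentum. Such eigenfunctions are classical correctors in the logarithmic theory \cite{FK}. Here we keep the terms of order one. The derivative of the corrector in the momentum then turns the slow fluctuation into a linear image of a martingale. The remaining steps follow the scheme of \cite{BA,Bo}: localization, uniform integrability and a central limit theorem.

Our hypotheses are not comparable with those of \cite{HLY}. We need smooth coefficients, a semilinear slow equation, bounded and spatially smoothing couplings, a non-degenerate fast noise and a strongly confining fast drift. In return, the fast equation need not be strictly monotone. We treat exponential functionals, not indicator functions.

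Section 2 contains the hypotheses and results. Section 3 constructs and estimates the controlled equation, and Section 4 proves the theorems. Examples are given in Section 5. The Appendix deals with the frozen equation and the variational problem.

The letters $c,C$ denote positive constants that may change from line to line. We write $C_b^\infty$ for smooth maps that are bounded together with all derivatives.

\section{Precise Laplace asymptotics}

\subsection{Path spaces and two standard tools}
Let $\V\subset\HH\subset\V^*$ be a Gelfand triple of separable Hilbert spaces, with $\V\subset\HH$ compact. An unmarked norm is that of $\HH$, or of another Hilbert space that is clear from the context. Fix $T>0$ and set
\begin{gather*}
\W=C([0,T];\HH)\cap L^2(0,T;\V),\qquad \W'=L^2(0,T;\V^*)+L^1(0,T;\HH),\\
\W^1=\{u\in\W:\dot u\in\W'\},\qquad E=\{N\in C([0,T];\V):N_0=0\}.
\end{gather*}
We write $\|\cdot\|_{\W,t}$ for the norm of $\W$ over $[0,t]$.

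\begin{lemma}\label{lin}
Let $\cA_t:\V\to\V^*$ be a measurable family of linear operators. Suppose that for some $m\in L^2(0,T)$
\[
\|\cA_tz\|_{\V^*}\le C\|z\|_\V+m_t\|z\|,\qquad 2\la\cA_tz,z\ra\le-c\|z\|_\V^2+m_t^2\|z\|^2 .
\]
Then $z\mapsto(\dot z-\cA z,z_0)$ and $p\mapsto(\dot p+\cA^*p,p_T)$ are isomorphisms from $\W^1$ onto $\W'\times\HH$. The equation $z_t=\int_0^t\cA_sz_sds+N_t$ defines a bounded operator $\cS:E\to\W$, $N\mapsto z$. The bounds depend only on $c,C,T,\|m\|_{L^2}$, and they also hold on $[0,t]$.
\end{lemma}
\begin{proof}
The first inequality shows that $\cA$ maps $\W$ into $L^2(0,T;\V^*)$ and, by duality, that $\cA^*$ maps $L^2(0,T;\V)$ into $\W'$. The energy equality and Gronwall's lemma give a priori bounds for all convex combinations of $\cA$ with minus the Riesz map of $\V$. The method of continuity gives the isomorphisms. To obtain $\cS$, solve for $z-N$.
\end{proof}

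Fix a separable Hilbert space $\K$ and an injective Hilbert--Schmidt operator $\cC:\K\to\V$, with adjoint $\cC^*:\V^*\to\K$. Let $\mathfrak M_L$ be the class of martingales $N=\cC\int_0^\cdot\Sigma\,dW$, where $W$ is a cylindrical Wiener process and $\Sigma$ has operator norm at most $L$. Let $\Pi_n$ project onto the first $n$ vectors of an orthonormal basis of $\V$. Let $\pi_nN\in E$ be the linear interpolation of $\Pi_nN$ at the times $jT/n$.

\begin{lemma}\label{mart}
There is $c>0$ such that $\E e^{c\|N\|_E^2}\le3$ for all $N\in\mathfrak M_L$. For every $A>0$,
\[
\lim_{n\to\infty}\sup_{N\in\mathfrak M_L}\E e^{A\|N-\pi_nN\|_E^2}=1 .
\]
\end{lemma}
\begin{proof}
Let $M$ be a continuous Hilbert-valued martingale with $M_0=0$ and $\operatorname{tr}\la M\ra\le v$. For each $s$, the process $\cosh(s\|M\|)e^{-s^2\operatorname{tr}\la M\ra/2}$ is a supermartingale. Hence $\PP(\sup\|M\|\ge t)\le2e^{-t^2/2v}$ and $\E e^{\sup\|M\|^2/4v}\le3$. This proves the first claim.

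For $(1-\Pi_n)N$ we can take $v=L^2T\|(1-\Pi_n)\cC\|_{HS}^2$, which tends to zero. The interpolation error is at most twice the largest of $n$ suprema, each with $v=O(1/n)$. By Jensen's inequality, the two exponential moments are at most $3^{O(Av)}$ and $(3n)^{O(A/n)}$ for large $n$.
\end{proof}

\subsection{Hypotheses and main results}

\begin{hypothesis}[Slow component]\label{h1}
The map $\fA_1:\V\to\V^*$ is smooth and the following hold.
\begin{enumerate}
\item[(A1)] (Growth) For each $j\ge1$ there is $C_j$ such that
\[
\|\fA_1^{(j)}(u)(z_1,\dots,z_j)\|_{\V^*}\le C_j(1+\|u\|)^{C_j}\Big(1+\|u\|_\V+\sum_{i}\frac{\|z_i\|_\V}{\|z_i\|}\Big)\prod_i\|z_i\| .
\]
\item[(A2)] (Local monotonicity) With $\rho(u)=C(1+\|u\|_\V^2)(1+\|u\|)^C$,
\[
2\la\fA_1(u)-\fA_1(v),u-v\ra\le-c\|u-v\|_\V^2+(\rho(u)+\rho(v))\|u-v\|^2 .
\]
\item[(A3)] (Coercivity) $2\la\fA_1(u),u\ra\le-c\|u\|_\V^2+C(1+\|u\|^2)$.
\item[(A4)] (Noise) $\fB_1=\cC\sigma$ with $\sigma\in C_b^\infty(\HH;L(\mathbb U,\K))$, where $W^1$ is cylindrical in $\mathbb U$. The operator $\sigma$ may be degenerate or zero.
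\end{enumerate}
\end{hypothesis}

By (A1) and Taylor's formula, $\fA_1$ induces a smooth map $\W\to L^2(0,T;\V^*)$ whose derivatives are bounded on bounded sets. By (A1) and (A2), Lemma \ref{lin} applies to $\fA_1'(u_t)$ for every $u\in\W$.

\begin{hypothesis}[Fast component]\label{h2}
The space $\Y$ is a separable Hilbert space, and $\fB_2:\Y\to L(\Y)$ is bounded, continuous and invertible at each point. The equation $dY=\fA_2(Y)dt+\fB_2(Y)dW$ defines a continuous Markov process in $\Y$ with semigroup $P_t$. With $\Gamma:=\fB_2^*\nabla$, the following hold.
\begin{enumerate}
\item[(H1)] (Smoothing) For $\phi\in C_b(\Y)$ and $t>0$, we have $P_t\phi\in C^1_b(\Y)$,
\begin{gather*}
\|\nabla P_t\phi\|_\infty\le C(t\wedge1)^{-1/2}\|\phi\|_\infty,\\
\phi(Y_t)=P_t\phi(Y_0)+\int_0^t\la\Gamma P_{t-s}\phi(Y_s),dW_s\ra .
\end{gather*}
\item[(H2)] (Recurrence) The measures $P_1(y,\cdot)$, $y\in\Y$, form a tight family, and each has full support.
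\item[(H3)] (Coupling) $\ff=\cC\fk$, and the maps $x\mapsto\fk(x,\cdot)\in C_b(\Y;\K)$ and $x\mapsto\fg(x,\cdot)\in C_b(\Y;\Y)$ are $C_b^\infty$ on $\V^*$.
\end{enumerate}
\end{hypothesis}

We fix $x_0\in\HH$, $y_0\in\Y$ and construct the solution of \eqref{sys} by Girsanov's theorem. Under a reference measure $\PP_0$, let $Y$ solve the fast equation with $\fg=0$, independently of $W^1$. Given $Y$, the slow equation has a unique solution in $\W$ by \cite{RSZ}. The measure $\PP$ is obtained by adding the bounded drift $\fg(X,Y)/\sqrt\delta$ to the fast noise.

\medskip
\emph{The Hamiltonian.} Let $\cD$ be the space of $u\in C_b(\Y)$ for which there is $\cL u\in C_b(\Y)$ such that $u(Y_t)-\int_0^t\cL u(Y_s)ds$ is a martingale for the process of Hypothesis \ref{h2}, from every initial point. Its norm is $\|u\|_\infty+\|\cL u\|_\infty$. Put $\cD_0=\{u\in\cD:u(y_0)=0\}$. For $b\in C_b(\Y;\Y)$, let $\cL^b=\cL+\la b,\Gamma\ra$, with semigroup $P^b_t$ and invariant measure $\mu^b$.

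By Lemma \ref{cell}, for $\gamma\in\R$, $x\in\V^*$ and $q\in\K$ the cell problem
\begin{equation}\label{cp}
\cL^{\fg(x,\cdot)}\chi+\frac\gamma2\|\Gamma\chi\|^2+\la q,\fk(x,\cdot)\ra=\lambda
\end{equation}
has a unique solution $(\lambda,\chi)\in\R\times\cD_0$. It is smooth in $(\gamma,x,q)$, and all derivatives are bounded when $(\gamma,q)$ is bounded. Set
\[
b=\fg(x,\cdot)+\gamma\Gamma\chi,\qquad\mu=\mu^b,\qquad\xi=\partial_q\chi .
\]
Thus $\mu$ is the control-dependent invariant measure mentioned in the introduction. Differentiating \eqref{cp} and integrating against $\mu$ gives
\begin{equation}\label{der}
\cL^b\xi+\fk=\partial_q\lambda=\mu(\fk),\qquad
\partial_q^2\lambda=\gamma\,\mu\big(\Gamma\xi(\Gamma\xi)^*\big),\qquad
\partial_\gamma\lambda=\tfrac12\mu(\|\Gamma\chi\|^2),
\end{equation}
where $\Gamma\xi(y)\in L(\Y,\K)$ is defined by $(\Gamma\xi)^*a=\Gamma\la a,\xi\ra$. For $\nu=(\theta,\gamma)\in[0,\infty)^2$, the function
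\[
H(x,q)=\lambda(x,q)+\frac\theta2\|\sigma(x)^*q\|^2
\]
is convex in $q$. Let $L(x,a)=\sup_q\{\la q,a\ra-H(x,q)\}$. For $u\in\W$ put
\[
I_\nu(u)=\int_0^TL(u_t,a_t)dt\quad\text{if }u_0=x_0\text{ and }\dot u=\fA_1(u)+\cC a\text{ with }a\in L^2(0,T;\K),
\]
and $I_\nu(u)=\infty$ otherwise.

For $\gamma=0$ we have $\lambda=\la q,\bar\fk(x)\ra$, where $\bar\fk(x)=\mu^{\fg(x,\cdot)}(\fk(x,\cdot))$. So $I_{(1,0)}$ is the rate function of \cite{HLY}, that of the averaged equation
\begin{equation}\label{avg}
d\bar X^\eps=[\fA_1(\bar X^\eps)+\cC\bar\fk(\bar X^\eps)]dt+\sqrt\eps\,\fB_1(\bar X^\eps)dW^1,\qquad\bar X^\eps_0=x_0 .
\end{equation}

\emph{The optimal path.} Throughout the paper
\[
F(u)=F_1(u_T)+\int_0^TF_2(u_t)dt ,
\]
where $F_1,F_2:\HH\to\R$ are smooth and their derivatives of every positive order are bounded. By Lemma \ref{costate}, $F-I_\nu$ has a maximizer $\varphi$ which, together with a unique $p\in\W^1$ and $q=\cC^*p$, solves
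\begin{equation}\label{ham}
\left\{\begin{aligned}
\dot\varphi&=\fA_1(\varphi)+\cC\,\partial_qH(\varphi,q),&\varphi_0&=x_0,\\
-\dot p&=\fA_1'(\varphi)^*p+\partial_xH(\varphi,q)+F_2'(\varphi),&p_T&=F_1'(\varphi_T).
\end{aligned}\right.
\end{equation}
Along a solution of \eqref{ham}, define
\begin{gather*}
\cA_t=\fA_1'(\varphi_t)+\cC\,\partial_x\partial_qH(\varphi_t,q_t),\qquad\Xi_t=\partial_q^2H(\varphi_t,q_t),\\
\cQ(z)=F''(\varphi)(z,z)+\int_0^T\big[\la\fA_1''(\varphi)(z,z),p\ra+\partial_x^2H(\varphi,q)(z,z)\big]dt .
\end{gather*}
Let $\cS$ be the operator that Lemma \ref{lin} associates with $\cA$. Put $\mathcal Jv=\cC\int_0^\cdot\Xi_t^{1/2}v_tdt$, and define a self-adjoint operator $K$ on $L^2(0,T;\K)$ by
\[
\la Kv,v\ra=\cQ(\cS\mathcal Jv).
\]

Let $\bar N=\cC\int_0^\cdot\Xi^{1/2}_tdB_t$, where $B$ is a cylindrical Wiener process in $\K$. Since $\cQ\circ\cS$ is a bounded quadratic form on $E$, the operator $K$ is of trace class by Goodman's theorem \cite[Chapter I]{Ku}. Expanding $\bar N$ in an eigenbasis of $K$ gives
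\begin{equation}\label{det}
\E e^{\cQ(\cS\bar N)/2}=\det(1-K)^{-1/2}\qquad\text{if }K<1 .
\end{equation}

\begin{definition}
A point $\bar\nu\in[0,\infty)^2$ is \emph{regular} if $F-I_{\bar\nu}$ has only one maximizer and $K<1$ there.
\end{definition}

This is the usual non-degeneracy condition of Laplace's method. By Lemma \ref{branch}, the solution of \eqref{ham} then extends to a smooth family $(\varphi,p)$ for $\nu$ near $\bar\nu$, with $K<1$. Write $\chi_t,\mu_t$ for $\chi,\mu$ at $(\varphi_t,q_t)$, and $\ff_t=\ff(\varphi_t,\cdot)$. We define
\begin{align}
\Lambda(\nu)&=F(\varphi)-I_\nu(\varphi),\nonumber\\
\Theta(\nu)&=\int_0^T\mu_t\Big(\partial_t\chi_t+(\partial_x\chi)_t\big[\ff_t-\mu_t(\ff_t)\big]\Big)dt,\label{pref}\\
\fc(\nu)&=\det(1-K)^{-1/2}\;\mu_T\big(e^{-\gamma\chi_T}\big)\;e^{\gamma\Theta(\nu)} .\nonumber
\end{align}

\begin{theorem}\label{t1}
Assume Hypotheses \ref{h1}--\ref{h2} and let $\bar\nu$ be regular. There is a compact neighbourhood $\mathcal O$ of $\bar\nu$ in $[0,\infty)^2$ on which $\Lambda$ is smooth, $\fc$ is positive and continuous, and
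\[
\lim_{\hbar\to0}\ \sup\Big\{\Big|e^{-\Lambda(\nu)/\hbar}\,\E e^{F(X^{\eps,\delta})/\hbar}-\fc(\nu)\Big|:\ \delta>0,\ \nu=\frac{(\eps,\delta)}{\hbar}\in\mathcal O\Big\}=0 .
\]
Moreover, let $\hbar\to0$ and let $\nu$ converge in $\mathcal O$. Under the probability measure proportional to $e^{F(X)/\hbar}\PP$, the process $(X-\varphi)/\sqrt\hbar$ converges in law in $\W$. The limit is the Gaussian measure with density proportional to $e^{\cQ/2}$ with respect to the law of $\cS\bar N$, both taken at the limit of $\nu$.
\end{theorem}

\begin{corollary}\label{c1}
Assume Hypotheses \ref{h1}--\ref{h2}. For every $F$ there is $\tau_0>0$ such that \eqref{main} holds with $\hbar=(\eps+\delta)/\tau$ for each $\tau\in(0,\tau_0]$, uniformly in $\delta/\eps\in(0,\infty]$.
\end{corollary}

\begin{theorem}\label{t2}
Assume Hypotheses \ref{h1}--\ref{h2} and let $(1,0)$ be regular. As $\eps\to0$ and $\delta/\eps\to0$,
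\begin{equation}\label{ratio}
\frac{\E e^{F(X^{\eps,\delta})/\eps}}{\E e^{F(\bar X^\eps)/\eps}}=\exp\Big\{\frac{\Lambda(1,\delta/\eps)-\Lambda(1,0)}{\eps}+o(1)\Big\}.
\end{equation}
Let $(\varphi,p)$ and $\mu_t$ be taken at $\nu=(1,0)$, and put $V_t=\la p_t,\ff(\varphi_t,\cdot)\ra$. Then
\[
\Lambda_1:=\partial_\gamma\Lambda(1,0)=\int_0^T\!\!\int_0^\infty\operatorname{Cov}_{\mu_t}\big(V_t,\,P_s^{\fg(\varphi_t,\cdot)}V_t\big)\,ds\,dt ,
\]
and $\Lambda_1>0$ unless every $V_t$ is a constant function. If $\Lambda_1>0$ and $\delta/\eps^2\to a\in[0,\infty]$, the ratio tends to $e^{\Lambda_1a}$. In particular, it tends to $1$ if and only if $\delta=o(\eps^2)$.
\end{theorem}

\begin{remark}
The last two factors of $\fc$ come from the fast motion and equal $1$ at $\gamma=0$. The first term of $\Theta$ records the change of the eigenfunction $e^{\gamma\chi}$ along the optimal path. The second records the feedback of the fast fluctuations on that eigenfunction.
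\end{remark}

\begin{remark}\label{r2}
Let $\Lambda_j$ be the Taylor coefficients of $\Lambda(1,\cdot)$ at $0$. If $\delta=o(\eps^{1+1/k})$, the exponent in \eqref{ratio} equals $\sum_{1\le j<k}\Lambda_j\delta^j/\eps^{j+1}+o(1)$. Theorem \ref{t2} also holds without the regularity assumption when $F$ is replaced by $\tau F$ with $\tau>0$ small. One applies the same proof at $(\tau,0)$, using the neighbourhood of the origin from the proof of Corollary \ref{c1}.
\end{remark}

\section{Stochastic controlled equations}

In this section $\hbar\le1$ and $\nu$ stays in a bounded set. The constants are uniform in these parameters.

\subsection{Energy estimates and exponential tightness}

\begin{lemma}\label{tight}
We have $\E e^{2F(X)/\hbar}\le e^{C/\hbar}$. For every $M$ there is a compact set $\mathcal K\subset\W$ such that $\PP(X\notin\mathcal K)\le Ce^{-M/\hbar}$.
\end{lemma}
\begin{proof}
Apply It\^o's formula to $e^{-Ct}\|X_t\|^2$ and use (A3). The martingale part $M'$ satisfies $d\la M'\ra\le C\hbar\|X\|^2dt$, so
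\[
\|X\|_\W^2\le C+C\sup_t\Big(M'_t-\frac c\hbar\la M'\ra_t\Big).
\]
The supremum exceeds $s$ with probability at most $e^{-2cs/\hbar}$. Hence $\E e^{c\|X\|^2_\W/\hbar}\le e^{C/\hbar}$ for some $c>0$. This gives the first claim, since $F$ has linear growth. It also gives $R$ with $\PP(\|X\|_\W>R)\le e^{-M/\hbar}$.

Write $X=x_0+\int\fA_1(X)ds+\mathcal N$, where $\mathcal N=\cC\int\fk\,ds+\sqrt\hbar\,N^0$ and $N^0\in\mathfrak M_L$. The first part of $\mathcal N$ stays in a fixed compact subset of $E$. By Lemma \ref{mart} we can choose $n_j$ such that
\[
\PP\big(\sqrt\hbar\|N^0-\pi_{n_j}N^0\|_E>1/j\big)\le2e^{-(M+j)/\hbar},\qquad j\ge1 .
\]
Together with the first bound of that lemma, this shows that $\mathcal N$ lies in a fixed compact set, outside an event of probability $Ce^{-M/\hbar}$.

Finally, let $u,u'$ be solutions of norm at most $R$, driven by $\mathcal N,\mathcal N'$. Lemma \ref{lin} for the operator $\int_0^1\fA_1'(su+(1-s)u')ds$ gives
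\begin{equation}\label{lip}
\|u-u'\|_\W\le C_R\|\mathcal N-\mathcal N'\|_E .
\end{equation}
So the solutions in question form a totally bounded set.
\end{proof}

\subsection{An exact change of measure}
Let $p\in\W^1$ be arbitrary and $q=\cC^*p$. Then $q$ is absolutely continuous. Define a smooth function on $\W$ by
\[
\Phi_p(u)=\la p_T,u_T\ra-\la p_0,x_0\ra-\int_0^T\big[\la\dot p,u\ra+\la\fA_1(u),p\ra+H(u,q)\big]dt .
\]

Let $w:\V^*\times\K\to\cD$ be smooth, with bounded derivatives for bounded $q$. Evaluating all functions at $(X_t,q_t,Y_t)$, we have
\begin{align}
dw&=\tfrac1\delta\cL^{\fg}w\,dt+\tfrac1{\sqrt\delta}\la\Gamma w,dW^2\ra+d\cR[w],\label{ito}\\
d\cR[w]&:=\partial_xw\,dX+\la\partial_qw,\dot q\ra dt+\tfrac\eps2\operatorname{tr}(\fB_1^*\partial_x^2w\,\fB_1)dt,\qquad\cR_0[w]=0 .\nonumber
\end{align}
To see this, work under $\PP_0$ and telescope along a partition of $[0,T]$. The increments in $Y$ are given by \eqref{dyn}. Since $Y$ is independent of $W^1$, the increments in $(X,q)$ are given by It\^o's formula in $\V^*\times\K$, conditionally on $Y$. Let the mesh tend to zero and then pass to $\PP$.

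Let $\Q$ be the measure under which
\[
\tilde W^1=W^1-\sqrt{\theta/\hbar}\int_0^\cdot\sigma^*q\,dt,\qquad
\tilde W^2=W^2-\sqrt{\gamma/\hbar}\int_0^\cdot\Gamma\chi\,dt
\]
are independent Wiener processes. Both drifts are bounded. Under $\Q$ we obtain the controlled equation
\begin{equation}\label{ctrl}
\left\{\begin{aligned}
dX&=\big[\fA_1(X)+\cC(\fk+\theta\sigma\sigma^*q)\big]dt+\sqrt\eps\,\cC\sigma\,d\tilde W^1,\\
dY&=\tfrac1\delta\big[\fA_2(Y)+\fB_2(Y)\,b(X,q,Y)\big]dt+\tfrac1{\sqrt\delta}\fB_2(Y)d\tilde W^2 .
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{exact}
We have
\[
\frac{d\PP}{d\Q}=e^{-\Phi_p(X)/\hbar}D,\qquad D:=\exp\big\{\gamma\cR_T[\chi]-\gamma\chi(X_T,q_T,Y_T)\big\}.
\]
For all $R,k>0$, the moment $\E_\Q[D^k;\|X\|_\W\le R]$ is bounded, uniformly for $p$ in bounded subsets of $\W^1$.
\end{lemma}
\begin{proof}
It\^o's formula for $\la p_t,X_t\ra$, obtained by mollifying $p$ in time, gives
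\[
\frac{\Phi_p(X)}\hbar=\frac1\hbar\int_0^T[\la q,\fk\ra-\lambda]dt+\sqrt{\frac\theta\hbar}\int_0^T\la\sigma^*q,dW^1\ra-\frac\theta{2\hbar}\int_0^T\|\sigma^*q\|^2dt .
\]
Since $\gamma/\delta=1/\hbar$ and $\chi$ vanishes at $y_0$, formulas \eqref{ito} and \eqref{cp} give
\[
-\log D=\frac1\hbar\int_0^T[\lambda-\la q,\fk\ra]dt+\sqrt{\frac\gamma\hbar}\int_0^T\la\Gamma\chi,dW^2\ra-\frac\gamma{2\hbar}\int_0^T\|\Gamma\chi\|^2dt .
\]
The sum of the two right-hand sides is $\log(d\Q/d\PP)$.

The function $\chi$ and its derivatives are bounded. On $\{\|X\|_\W\le R\}$, the quantity $\cR_T[\chi]$ is therefore a bounded term plus a $\Q$-martingale with bounded bracket. This proves the moment bound.
\end{proof}

\subsection{Linearization and averaging}
From now on $\nu$ is close to a regular point $\bar\nu$. Unless stated otherwise, $(\varphi,p)$ is the solution of \eqref{ham} at $\nu$ and $\Q$ is built from this $p$. Put
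\[
z=(X-\varphi)/\sqrt\hbar,\qquad\Omega_r=\{\|X-\varphi\|_\W\le r\}.
\]

\begin{lemma}\label{linz}
There are $r_0,L>0$ and a $\Q$-martingale $N=\cC\int\Sigma\,d\tilde W\in\mathfrak M_L$ with
\begin{equation}\label{br}
\Sigma\Sigma^*=\theta\sigma\sigma^*+\gamma\,\Gamma\xi(\Gamma\xi)^*+O(\delta)
\end{equation}
such that, whenever $\|X-\varphi\|_{\W,t}\le r_0$,
\begin{equation}\label{zz}
\|z-\cS N\|_{\W,t}\le C\sqrt\hbar\,(1+\|z\|^2_{\W,t}),\qquad\|z\|_{\W,t}\le C(1+\|N\|_E).
\end{equation}
In particular, $\Q(\Omega_r)\to1$ as $\hbar\to0$ for every $r>0$.
\end{lemma}
\begin{proof}
Apply \eqref{ito} under $\Q$ to the coordinates of $\xi$. The first identity in \eqref{der} gives
\[
\fk\,dt=\partial_q\lambda\,dt+\sqrt\delta\,\Gamma\xi\,d\tilde W^2-\delta\,d\xi+\delta\,d\cR[\xi].
\]
Inserting this in \eqref{ctrl}, we obtain
\[
X_t=x_0+\int_0^t\big[\fA_1(X)+\cC\,\partial_qH(X,q)\big]ds+\sqrt\hbar\,N_t+\delta\,\cC\varrho_t ,
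\]
where
\[
N=\cC\int_0^\cdot\big[\sqrt\theta\,(1+\delta\,\partial_x\xi\,\cC)\sigma\,d\tilde W^1+\sqrt\gamma\,\Gamma\xi\,d\tilde W^2\big].
\]
The remainder $\varrho$ consists of $-\xi$ and the finite variation part of $\cR[\xi]$. Hence $\|\varrho_t\|_\K\le C(1+\int_0^t\|\fA_1(X)\|_{\V^*}ds)$.

Now subtract the equation for $\varphi$ and expand the drift around $\varphi$. The Taylor remainder has norm at most $C\hbar\|z\|_{\W,t}^2$ in $L^2(0,t;\V^*)$. Lemma \ref{lin} gives the first bound in \eqref{zz}. The second follows by absorbing $C\sqrt\hbar\|z\|_{\W,t}^2\le Cr_0\|z\|_{\W,t}$. For the last claim, apply the second bound at the time when $\|X-\varphi\|_{\W,t}$ reaches $r\wedge r_0$, and use Lemma \ref{mart}.
\end{proof}

\begin{lemma}\label{aver}
Fix $\nu'$ near $\bar\nu$, and let $\mu'_t$ be the corresponding measures. For $G\in C([0,T];C_b(\Y))$ and $\eta>0$ there are $r,c>0$ such that, for $|\nu-\nu'|\le r$ and small $\hbar$,
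\[
\Q\Big(\sup_t\Big|\int_0^t[G_s(Y_s)-\mu'_s(G_s)]ds\Big|>\eta,\ \Omega_r\Big)\le2e^{-c/\hbar}.
\]
If $\hbar\to0$ and $\nu\to\nu'$, the supremum tends to zero in $\Q$-probability for every $G\in L^1(0,T;C_b(\Y))$.
\end{lemma}
\begin{proof}
Take a partition $(t_j)$. Let $b_j$ be the drift $b$ at time $t_j$ on the optimal path for $\nu'$. By Lemma \ref{pois} there are $u_j$, uniformly bounded in $\cD$, with $\cL^{b_j}u_j+G_{t_j}=\mu'_{t_j}(G_{t_j})$. On $[t_j,t_{j+1}]$,
\[
[G_{t_j}(Y)-\mu'_{t_j}(G_{t_j})]ds=\la b-b_j,\Gamma u_j\ra ds+\sqrt\delta\,\la\Gamma u_j,d\tilde W^2\ra-\delta\,du_j(Y).
\]
Choose the mesh and $r$ so small that, on $\Omega_r$, the first term and the error of freezing $G_s$ and $\mu'_s(G_s)$ contribute at most $\eta/3$ in total. The last term contributes $O(\delta)$. The martingale has bracket at most $C\delta\le C\hbar$, which gives the exponential bound. The last statement follows from Lemma \ref{linz} and the density of continuous functions in $L^1$.
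\end{proof}

\section{Proof of main results}

Let $\bar\nu$ be regular, with maximizer $\bar\varphi$.

\subsection{Localization}

\begin{lemma}\label{loc}
For every $r>0$ there is $c>0$ such that, for $\nu$ close enough to $\bar\nu$,
\[
\E\big[e^{F(X)/\hbar};\Omega_r^c\big]\le Ce^{(\Lambda(\nu)-c)/\hbar}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{tight} and the Cauchy--Schwarz inequality, we may restrict $X$ to a compact set $\mathcal K$. For $\nu$ close to $\bar\nu$ we have $\|\varphi-\bar\varphi\|_\W<r/2$. So it suffices to consider $X$ in the compact set
\[
\mathcal K'=\{u\in\mathcal K:\|u-\bar\varphi\|_\W\ge r/2\}.
\]
Each $u\in\mathcal K'$ satisfies $F(u)-I_{\bar\nu}(u)<\Lambda(\bar\nu)$. By Lemma \ref{dual} there is $p'\in\W^1$ with $F(u)-\Phi_{p'}(u)<\Lambda(\bar\nu)$. This strict inequality persists near $(u,\bar\nu)$. By compactness there are $p^1,\dots,p^m$ and $c>0$ such that
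\[
F\le\Lambda(\nu)-c+\max_i\Phi_{p^i}\quad\text{on }\mathcal K'
\]
for all $\nu$ close to $\bar\nu$. Finally, $\E[e^{\Phi_{p^i}(X)/\hbar};X\in\mathcal K]\le C$ by Lemma \ref{exact}.
\end{proof}

\subsection{Uniform integrability}
The first equation in \eqref{ham} and the convexity of $H$ give $I_\nu(\varphi)=\Phi_p(\varphi)$. The second equation says that the derivative of $F-\Phi_p$ vanishes at $\varphi$, and its second derivative there is $\cQ$. Put
\[
U=\hbar^{-1}\big[(F-\Phi_p)(X)-\Lambda(\nu)\big].
\]
By Lemma \ref{exact} and Taylor's formula,
\begin{gather}
e^{-\Lambda(\nu)/\hbar}\,\E\big[e^{F(X)/\hbar};\Omega_r\big]=\E_\Q\big[e^UD;\Omega_r\big],\label{rep}\\
\big|U-\tfrac12\cQ(z)\big|\le C\sqrt\hbar\,\|z\|_\W^3\quad\text{on }\Omega_r .\label{tay}
\end{gather}

\begin{lemma}\label{ui}
There are $a,r>0$ such that $\E_\Q[e^{(1+a)U};\Omega_r]$ is bounded for $|\nu-\bar\nu|\le r$ and small $\hbar$.
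\end{lemma}
\begin{proof}
In this proof $K,\mathcal J,\Xi$ and $\bar N$ are taken at $\bar\nu$. Let $\mathcal B$ be the bounded quadratic form $\cQ\circ\cS$ on $E$, also at $\bar\nu$. Choose $0<\kappa<\kappa'<1$ with $K\le\kappa$, and $a>0$ with $s:=(1+a)^2\kappa'<1$.

\textbf{Step 1}: reduction to finite dimensions. Both $\cQ$ and $\cS$ are Lipschitz in $\nu$. By \eqref{zz} and \eqref{tay}, on $\Omega_r$,
\[
U\le\tfrac12\mathcal B(N)+C(r+\sqrt\hbar)(1+\|N\|_E^2).
\]
Hence, for every $\eta>0$ and $n$,
\[
U\le\tfrac12\mathcal B(\pi_nN)+U',\qquad U':=C(r+\sqrt\hbar+\eta)(1+\|N\|_E^2)+C_\eta\|N-\pi_nN\|_E^2 .
\]
Fix $\eta$ small and then $n$ large. By Lemma \ref{mart}, $\E_\Q e^{(1+a)^2U'/a}$ is bounded for small $r$ and $\hbar$.

\textbf{Step 2}: the finite-dimensional form. The path $\pi_nN$ is determined by the vector $\mathbf N\in\R^{n^2}$ of increments of $\Pi_nN$ over the $n$ time intervals. Let $\mathbf C$ be the covariance matrix of the same vector for $\bar N$.

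The operator $\mathcal J$ is compact and $\pi_n$ tends strongly to the identity. So, after increasing $n$,
\[
\mathcal B(\pi_n\mathcal Jv)\le\tfrac12(\kappa+\kappa')\|v\|^2\quad\text{for all }v .
\]
Every vector $\mathbf C^{1/2}w$ is the increment vector of some $\mathcal Jv$ with $\|v\|\le|w|$. By continuity in finite dimensions there is $\eta'>0$ such that
\[
\mathcal B(\pi_nN)\le\kappa'|\mathbf w|^2,\qquad\mathbf w:=(\mathbf C+\eta')^{-1/2}\mathbf N .
\]

Let $[\mathbf N]$ be the block diagonal matrix of brackets of the increments, and let $\Omega'=\{[\mathbf N]\le\mathbf C+\eta'\}$. The exponential martingale gives
\[
\E_\Q[e^{\la u,\mathbf w\ra};\Omega']\le e^{|u|^2/2}\qquad\text{for all }u\in\R^{n^2}.
\]
Integrate in $u$ against the centred Gaussian law with covariance $s\,\mathrm{Id}$. This yields
\[
\E_\Q[e^{s|\mathbf w|^2/2};\Omega']\le(1-s)^{-n^2/2}.
\]
By Step 1 and H\"older's inequality, $\E_\Q[e^{(1+a)U};\Omega_r\cap\Omega']$ is bounded.

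\textbf{Step 3}: the exceptional event. On $\Omega_r$, the right-hand side of \eqref{br} differs by $O(r+\delta)$ from its value on the optimal path for $\bar\nu$. By \eqref{der}, the $\mu_t$-average of that value is $\Xi_t$. Apply Lemma \ref{aver} to the finitely many entries of $[\mathbf N]$. We obtain $r_1,c>0$ such that
\[
\Q(\Omega_r\setminus\Omega')\le Ce^{-c/\hbar}\qquad\text{for all }r\le r_1 .
\]
On $\Omega_r$ we have $U\le Cr^2/\hbar$. So this event gives a bounded contribution once $(1+a)Cr^2<c$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Take $r$ from Lemma \ref{ui}. Let $\mathcal O$ be the intersection of $[0,\infty)^2$ with a closed ball around $\bar\nu$ on which Lemmas \ref{loc} and \ref{ui} hold. Consider any sequence with $\hbar\to0$ and $\nu\to\nu'\in\mathcal O$. All limit objects below are taken at $\nu'$.

\textbf{Step 1}: the slow fluctuation. By \eqref{br}, \eqref{der} and Lemma \ref{aver}, for each $n$ the bounded matrix $[\mathbf N]$ converges in probability to the covariance of the corresponding increments of $\bar N$. The martingale central limit theorem gives $\pi_nN\Rightarrow\pi_n\bar N$. By Lemma \ref{mart}, $N\Rightarrow\bar N$ in $E$. Then \eqref{zz} and \eqref{tay} give
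\[
(z,U)\Rightarrow\big(\cS\bar N,\ \tfrac12\cQ(\cS\bar N)\big).
\]

\textbf{Step 2}: the term $\cR_T[\chi]$. Its martingale part and its trace term tend to zero. In the other terms we may replace $X$ by $\varphi$, because $\|X-\varphi\|_\W\to0$ in probability and $\partial_x\chi$ is a bounded functional on $\V^*$. By \eqref{ctrl} and Lemma \ref{aver},
\[
\cR_T[\chi]\to\int_0^T\mu_t\Big((\partial_x\chi)_t\big[\fA_1(\varphi_t)+\ff_t+\theta\,\cC\sigma\sigma^*q_t\big]+\la(\partial_q\chi)_t,\dot q_t\ra\Big)dt
\]
in probability. By \eqref{ham}, the square bracket equals $\dot\varphi_t+\ff_t-\mu_t(\ff_t)$. So the limit is $\Theta(\nu')$.

\textbf{Step 3}: the terminal value of $Y$. Fix $\ell>0$ and $\phi\in C_b(\Y)$, and put $b_T=b(\varphi_T,q_T,\cdot)$. On $[T-\ell\delta,T]$, the drift $b(X_t,q_t,\cdot)$ is bounded and converges uniformly to $b_T$ in probability. This interval has length $\ell$ in fast time. Girsanov's theorem and Pinsker's inequality therefore give
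\[
\E_\Q[\phi(Y_T)\mid\mathcal F_{T-\ell\delta}]-P^{b_T}_\ell\phi(Y_{T-\ell\delta})\to0\quad\text{in }L^1 .
\]
By Lemma \ref{pois}, $P_\ell^{b_T}\phi\to\mu_T(\phi)$ uniformly as $\ell\to\infty$. Stopping $N$ at $T-\ell\delta$ changes it by $o(1)$ in probability. Hence $Y_T$ has the limit law $\mu_T$ and is asymptotically independent of $N$.

\textbf{Step 4}: conclusion. By Lemmas \ref{exact} and \ref{ui}, the variables $e^UD\,\mathbf 1_{\Omega_r}$ are uniformly integrable under $\Q$. Let $\Psi\in C_b(\W)$. Lemma \ref{loc}, the identity \eqref{rep} with the factor $\Psi(z)$ inserted, and Steps 1--3 give
\[
e^{-\Lambda(\nu)/\hbar}\,\E\big[\Psi(z)e^{F(X)/\hbar}\big]\to\E\big[\Psi(\cS\bar N)e^{\cQ(\cS\bar N)/2}\big]\,\mu_T(e^{-\gamma\chi_T})\,e^{\gamma\Theta(\nu')}.
\]
This proves the convergence in law. For $\Psi=1$, the limit is $\fc(\nu')$ by \eqref{det}. Since the sequence was arbitrary and $\mathcal O$ is compact, a diagonal argument shows that $\fc$ is continuous and that the convergence is uniform. The function $\Lambda=(F-\Phi_p)(\varphi)$ is smooth by Lemma \ref{branch}.\qed

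\subsection{Proof of Corollary \ref{c1} and Theorem \ref{t2}}
At $\nu=(0,0)$ the Hamiltonian is linear in $q$. So $I_\nu$ is finite only at the solution of \eqref{avg} with $\eps=0$, and $K=0$. Thus the origin is regular for every $F$. For $\hbar=(\eps+\delta)/\tau$ we have $\theta+\gamma=\tau$, and Corollary \ref{c1} follows.

For Theorem \ref{t2}, take $\hbar=\eps$. The numerator of \eqref{ratio} equals $e^{\Lambda(1,\delta/\eps)/\eps}(\fc(1,0)+o(1))$. For the denominator, apply Theorem \ref{t1} with $\bar\fk(x)$ in place of $\fk(x,y)$. This system satisfies the hypotheses, has $\chi=0$, and has the same Hamiltonian at $(1,0)$. We get $e^{\Lambda(1,0)/\eps}(\fc(1,0)+o(1))$, which proves \eqref{ratio}.

The pair $(\varphi,p)$ is a critical point of $F(\varphi)-\Phi_p(\varphi)$. Hence, by \eqref{der},
\[
\Lambda_1=\int_0^T\partial_\gamma\lambda(\varphi_t,q_t)\,dt=\frac12\int_0^T\mu_t(\|\Gamma\chi_t\|^2)\,dt .
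\]
At $\gamma=0$ we have $\cL^\fg\chi_t=\mu_t(V_t)-V_t$. Integrating $\cL^\fg\chi_t^2=2\chi_t\cL^\fg\chi_t+\|\Gamma\chi_t\|^2$ against $\mu_t$ gives
\[
\tfrac12\mu_t(\|\Gamma\chi_t\|^2)=\operatorname{Cov}_{\mu_t}(V_t,\chi_t)=\int_0^\infty\operatorname{Cov}_{\mu_t}(V_t,P^\fg_sV_t)\,ds .
\]
This expression is continuous in $t$. Since $\mu_t$ has full support and $\fB_2$ is invertible, it vanishes only if $\chi_t$, and hence $V_t$, is constant. The remaining statements follow from $\Lambda(1,\gamma)-\Lambda(1,0)=\Lambda_1\gamma+O(\gamma^2)$.\qed

\section{Application to examples}

In the first two examples the fast component is the Allen--Cahn equation on $(0,1)$, with Dirichlet boundary conditions and space-time white noise:
\[
\Y=L^2(0,1),\qquad\fA_2(y)=\Delta y+c_1y-c_2y^3,\qquad\fB_2=\mathrm{Id}.
\]
Here $c_2>0$ and $c_1\in\R$ is arbitrary, so the bistable case is included.

Conditions (H1) and (H2) are classical for this equation; see \cite[Chapters 6--8]{Ce} and \cite[Chapter 4]{DP}. Indeed, the derivative of the flow is bounded by $e^{|c_1|t}$. The two parts of (H1) then follow from the Bismut--Elworthy--Li and Clark--Ocone formulas. The cubic damping bounds a H\"older norm of $Y_1$ independently of $Y_0$, which gives tightness. The support is full because the noise acts on all modes.

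Let $J:\V^*\to C[0,1]$ be bounded and linear, and take $\K=L^2(0,1)$. For $k,g\in C_b^\infty(\R^2)$, define pointwise
\[
\fk(x,y)=k(Jx,y),\qquad\fg(x,y)=g(Jx,y).
\]
Then (H3) holds. We take any $\cC$ as in Section 2.1 and any $\sigma$ as in (A4).

\begin{example}[2D Navier--Stokes equation with fast oscillations]
Let $\HH$ and $\V$ be the usual $L^2$ and $H^1_0$ spaces of divergence-free fields on a smooth bounded planar domain. Let $\fA_1(u)=-Au-B(u,u)$, where $A$ is the Stokes operator. Ladyzhenskaya's inequality gives
\[
\|B(u,v)\|_{\V^*}\le C(\|u\|\|u\|_\V\|v\|\|v\|_\V)^{1/2}\le C(\|u\|_\V\|v\|+\|u\|\|v\|_\V),
\]
which implies (A1). Conditions (A2) and (A3) follow from $\la B(u,v),v\ra=0$ and $|\la B(z,v),z\ra|\le C\|z\|\|z\|_\V\|v\|_\V$.
\end{example}

\begin{example}[Cahn--Hilliard equation with fast oscillations]
On a smooth bounded domain of dimension at most two, let $\HH=L^2$, $\V=\{u\in H^2:\partial_nu=0\}$ and $\fA_1(u)=-\Delta^2u+\Delta(u^3-u)$. The inequality $\|u\|_{L^6}^3\le C\|u\|^2\|u\|_\V$ and H\"older's inequality give (A1). The inequality $\|u\|_{L^\infty}^2\le C\|u\|\|u\|_\V$ gives (A2). Finally, $\la\Delta u^3,u\ra\le0$ gives (A3).
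\end{example}

\begin{example}[Finite-dimensional diffusions]
Let $\V=\HH=\K=\R^m$ and $\cC=\mathrm{Id}$, and let $\fA_1$ be a polynomial satisfying (A3). Let $\Y=\R^d$ and $\fA_2(y)=c_1y-|y|^2y$, with $\fB_2\in C_b^\infty$ uniformly elliptic. The hypotheses then hold for all $\ff,\fg,\fB_1\in C_b^\infty$. Both noises may be multiplicative, and the slow one may be degenerate.
\end{example}

Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} apply to all three examples. For instance, let $F(u)=\tau\la\ell,u_T\ra$ with $\tau>0$ small, and suppose that $\la\ell,\ff(x,\cdot)\ra$ is non-constant for each $x$. Then $p_T=\tau\ell$, so $\Lambda_1>0$. By Remark \ref{r2}, the averaged equation is asymptotically exact for this functional in Regime 1 precisely when $\delta=o(\eps^2)$.

\section{Appendix}

\subsection{The parameterized equation}
Related ergodic equations are studied in \cite{DHT}. We need smooth dependence on the data and a quadratic gradient term, so we give a direct proof.

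For $u\in\cD$ and $a\ge1$ we have $u=\int_0^\infty e^{-at}P_t(au-\cL u)dt$. By (H1) and the stochastic Fubini theorem, $u\in C_b^1$ and
\begin{gather}
\|\nabla u\|_\infty\le C\big(a^{1/2}\|u\|_\infty+a^{-1/2}\|\cL u\|_\infty\big),\label{int}\\
du(Y_t)=\cL u(Y_t)dt+\la\Gamma u(Y_t),dW_t\ra .\label{dyn}
\end{gather}
Girsanov's theorem and the Cauchy--Schwarz inequality give, for $0\le\phi\le1$ and $t\le3$,
\begin{equation}\label{gir}
c\,(P_t\phi)^2\le P^b_t\phi\le C\,(P_t\phi)^{1/2},
\end{equation}
with constants depending on $\|b\|_\infty$.

The function $(y,y')\mapsto P_1(y,B(y',r))$ is positive and lower semicontinuous. Together with the tightness in (H2), this shows that for compact $\mathcal K\subset\Y$ and $r>0$,
\begin{equation}\label{irr}
\inf_{y\in\Y,\ y'\in\mathcal K}P_2(y,B(y',r))>0 .
\end{equation}

\begin{lemma}\label{pois}
Let $\|b\|_\infty\le R$. Then $P^b_t$ has a unique invariant probability measure $\mu^b$. It has full support, and $\|P^b_t\phi-\mu^b(\phi)\|_\infty\le Ce^{-ct}\|\phi\|_\infty$. For $\phi\in C_b(\Y)$, the equation $\cL^bu+\phi=\lambda$ has a unique solution $(\lambda,u)\in\R\times\cD_0$. It satisfies $\lambda=\mu^b(\phi)$ and $\|u\|_\cD\le C\|\phi\|_\infty$. The constants depend only on $R$.
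\end{lemma}
\begin{proof}
Let $0\le\phi\le1$ be continuous. By (H1), on a fixed small ball either $P_1\phi\ge1/4$ everywhere or $P_1(1-\phi)\ge1/4$ everywhere. By \eqref{irr} and \eqref{gir}, either $P^b_3\phi\ge c$ or $P^b_3(1-\phi)\ge c$ on $\Y$. So $P_3^b$ is a strict contraction in total variation, which gives $\mu^b$ and the exponential bound. The support is full by \eqref{irr} and \eqref{gir}.

Any solution has $\lambda=\mu^b(\phi)$, and $u$ equals $\int_0^\infty P_t^b(\phi-\lambda)dt$ up to a constant. Hence $\|u\|_\infty\le C\|\phi\|_\infty$, and \eqref{int} with large $a$ gives the bound in $\cD$. For $b=0$ this integral belongs to $\cD$ and provides a solution. The method of continuity along $sb$, $s\in[0,1]$, gives existence in general.
\end{proof}

\begin{lemma}\label{cell}
For $\gamma\in\R$, $g\in C_b(\Y;\Y)$ and $V\in C_b(\Y)$, the equation
\[
\cL^g\chi+\tfrac\gamma2\|\Gamma\chi\|^2+V=\lambda
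\]
has a unique solution $(\lambda,\chi)\in\R\times\cD_0$, and $|\lambda|\le\|V\|_\infty$. The solution is a smooth function of $(\gamma,g,V)$. It is bounded on bounded sets, together with all derivatives.
\end{lemma}
\begin{proof}
A solution solves the linear problem with drift $g+\frac\gamma2\Gamma\chi$, so $|\lambda|\le\|V\|_\infty$. The difference of two solutions solves a homogeneous linear problem, which gives uniqueness.

We next prove an a priori bound for bounded data. Let $w$ be the multiple of $e^{\gamma\chi}$ with $\sup w=1$. By \eqref{dyn}, $w\in\cD$ and $\cL^gw=\gamma(\lambda-V)w$. So $\|\nabla w\|_\infty\le C$ by \eqref{int}, and the Feynman--Kac formula gives
\[
e^{-Ct}P^g_tw\le w\le e^{Ct}P^g_tw .
\]
The upper bound and \eqref{gir} give $\sup P_1w\ge c$. By tightness, $w\ge c$ at some point of a fixed compact set, and hence $w\ge c/2$ on a ball of fixed radius around that point. The lower bound, \eqref{gir} and \eqref{irr} now give $\inf w\ge c$. Thus $\gamma\Gamma\chi=\Gamma w/w$ is bounded, and Lemma \ref{pois} yields $\|\chi\|_\cD\le C$.

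The equation is polynomial in all variables. Its linearization in $(\lambda,\chi)$ is the problem of Lemma \ref{pois} with $b=g+\gamma\Gamma\chi$, so the inverse is uniformly bounded. The implicit function theorem therefore continues the zero solution along $sV$, $s\in[0,1]$, with a uniform step. It also gives smoothness. The bounds on derivatives follow by differentiating the equation.
\end{proof}

\subsection{The skeleton equation and its optimizers}
We shall use the bounds $-C\|q\|\le H(x,q)\le C(1+\|q\|^2)$ and $\|\partial_q\lambda\|\le C$.

\begin{lemma}\label{dual}
For every $u\in\W$, $I_\nu(u)\le\sup_{p\in\W^1}\Phi_p(u)$.
\end{lemma}
\begin{proof}
Suppose that the supremum is finite. The linear functional $p\mapsto\Phi_p(u)+\int H(u,\cC^*p)dt$ is then at most $C(1+\|\cC^*p\|^2_{L^2})$. By scaling and Riesz's theorem, it equals $\int\la a,\cC^*p\ra dt$ for some $a\in L^2(0,T;\K)$. This means that $u_0=x_0$ and $\dot u=\fA_1(u)+\cC a$.

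Since $\cC$ is injective, the functions $\cC^*p$ are dense in $L^2(0,T;\K)$. The functional $q\mapsto\int[\la q,a\ra-H(u,q)]dt$ is continuous on this space. Its supremum equals $\int L(u,a)dt$, as one sees by selecting $q_t$ measurably from a countable dense set.
\end{proof}

\begin{lemma}\label{costate}
For each $\nu\in[0,\infty)^2$, the function $F-I_\nu$ has a maximizer $\varphi$ that solves \eqref{ham} with some $p\in\W^1$. Given $\varphi$, this $p$ is unique.
\end{lemma}
\begin{proof}
Let $\mathcal Ga$ solve $\dot u=\fA_1(u)+\cC a$, $u_0=x_0$. By (A3), $\|\mathcal Ga\|_\W\le C(1+\|a\|_{L^2})$. The map $\mathcal G$ is smooth by Lemma \ref{lin}. By \eqref{lip}, it sends weakly convergent sequences to strongly convergent ones.

Let $L_n$ be the Legendre transform of $H+\|q\|^2/(2n)$ in $q$. Then $c\|a\|^2-C\le L_n\le L$. The function $L_n$ is $C^1$, with
\[
\partial_aL_n=q,\qquad\partial_xL_n=-\partial_xH(x,q),\qquad\text{where }a=\partial_qH(x,q)+q/n .
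\]
In particular $\|q\|\le n(\|a\|+C)$. The functional $F(\mathcal Ga)-\int L_n(\mathcal Ga,a)dt$ is weakly upper semicontinuous and coercive. It therefore has a maximizer $a^n$. Its maximum is at least $\sup(F-I_\nu)$, which is not $-\infty$ because $L(x,\bar\fk(x))=0$. So $\|a^n\|_{L^2}$ and $\int L_n\,dt$ are bounded in $n$.

Put $\varphi^n=\mathcal Ga^n$ and $q^n=\partial_aL_n(\varphi^n,a^n)$. The first order condition reads $q^n=\cC^*p^n$, where $p^n$ solves the second equation of \eqref{ham} along $(\varphi^n,q^n)$.

To bound $p^n$, note that \eqref{cp} gives
\[
\tfrac\gamma2\mu(\|\Gamma\chi\|^2)=\la q,\mu(\fk)\ra-\lambda\le C\|q\|,\qquad
\partial_x\lambda=\mu\big(\la q,\partial_x\fk\ra+\la\partial_x\fg,\Gamma\chi\ra\big).
\]
Thus $\|\partial_x\lambda\|\le C(1+\|q\|)$ for fixed $\gamma>0$. The same holds for $\gamma=0$, where $\lambda$ is linear in $q$. Hence
\[
\|\partial_xH\|\le C(1+\|q\|)(1+\theta\|\sigma^*q\|).
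\]
Since $\frac\theta2\|\sigma^*q^n\|^2\le L_n$, the last factor is bounded in $L^2(0,T)$. Gronwall's lemma shows that $p^n$ is bounded in $\W^1$.

Along a subsequence, $\varphi^n$ converges in $\W$, and $p^n$ converges in $L^2(0,T;\HH)$ by the Aubin--Lions--Simon lemma. The limit solves \eqref{ham}, and $\int L_n\,dt\to I_\nu(\varphi)$. So $\varphi$ is a maximizer. Uniqueness of $p$ follows from Gronwall's lemma, since $\partial_xH$ is locally Lipschitz.
\end{proof}

\begin{lemma}\label{branch}
If $K<1$ at a solution of \eqref{ham} for $\bar\nu$, then this solution extends to a smooth family in $\W^1\times\W^1$ for $\nu$ near $\bar\nu$, and $K<1$ along the family.
\end{lemma}
\begin{proof}
By (A1), system \eqref{ham} is given by a smooth map from $\R^2\times(\W^1)^2$ to $(\W'\times\HH)^2$. Its linearization in the direction $(z,p')$ consists of two equations. The first is $\dot z=\cA z+\cC\Xi\cC^*p'$. The second is the backward equation for $p'$ with operator $\cA^*$ and data $\cQ(z,\cdot)$.

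Add arbitrary right-hand sides and put $v=\Xi^{1/2}\cC^*p'$. By Lemma \ref{lin} and the duality between the forward and backward equations, the system is equivalent to $v=Kv+v_0$, where $v_0$ is a bounded linear function of the right-hand sides. Since $1-K$ is invertible, the implicit function theorem applies. The compact operator $K$ depends continuously on $\nu$ in norm, so $K<1$ persists.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Az} R. Azencott, Formule de Taylor stochastique et d\'eveloppement asymptotique d'int\'egrales de Feynman, Lecture Notes in Math. 921, Springer, 1982.
\bibitem{Ba} V. I. Bakhtin, Cram\'er asymptotics in a system with slow and fast Markovian motions, Theory Probab. Appl. 44 (2000).
\bibitem{BA} G. Ben Arous, M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener, Stochastics 25 (1988).
\bibitem{Bo} E. Bolthausen, Laplace approximations for sums of independent random vectors, Probab. Theory Related Fields 72 (1986).
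\bibitem{BDT} E. Bolthausen, J.-D. Deuschel, Y. Tamura, Laplace approximations for large deviations of nonreversible Markov processes. The nondegenerate case, Ann. Probab. 23 (1995).
\bibitem{BGTV} F. Bouchet, T. Grafke, T. Tangarife, E. Vanden-Eijnden, Large deviations in fast-slow systems, J. Stat. Phys. 162 (2016).
\bibitem{Ce} S. Cerrai, Second Order PDE's in Finite and Infinite Dimension, Lecture Notes in Math. 1762, Springer, 2001.
\bibitem{DP} G. Da Prato, Kolmogorov Equations for Stochastic PDEs, Birkh\"auser, 2004.
\bibitem{DHT} A. Debussche, Y. Hu, G. Tessitore, Ergodic BSDEs under weak dissipative assumptions, Stochastic Process. Appl. 121 (2011).
\bibitem{DS} P. Dupuis, K. Spiliopoulos, Large deviations for multiscale diffusion via weak convergence methods, Stochastic Process. Appl. 122 (2012).
\bibitem{FK} J. Feng, T. G. Kurtz, Large Deviations for Stochastic Processes, Amer. Math. Soc., 2006.
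\bibitem{Fr} M. I. Freidlin, The averaging principle and theorems on large deviations, Russian Math. Surveys 33 (1978).
\bibitem{FKl} P. K. Friz, T. Klose, Precise Laplace asymptotics for singular stochastic PDEs: the case of 2D gPAM, J. Funct. Anal. 283 (2022).
\bibitem{HLL} W. Hong, S. Li, W. Liu, Freidlin--Wentzell type large deviation principle for multiscale locally monotone SPDEs, SIAM J. Math. Anal. 53 (2021).
\bibitem{HLY} W. Hong, W. Liu, L. Yang, Large deviation principle for multi-scale fully local monotone stochastic dynamical systems with multiplicative noise, arXiv:2402.18108.
\bibitem{HSS} W. Hu, M. Salins, K. Spiliopoulos, Large deviations and averaging for systems of slow-fast stochastic reaction-diffusion equations, Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019).
\bibitem{Ki} Y. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, Mem. Amer. Math. Soc. 201 (2009).
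\bibitem{Ku} H.-H. Kuo, Gaussian Measures in Banach Spaces, Lecture Notes in Math. 463, Springer, 1975.
\bibitem{Li} R. Liptser, Large deviations for two scaled diffusions, Probab. Theory Related Fields 106 (1996).
\bibitem{Pu} A. A. Puhalskii, On large deviations of coupled diffusions with time scale separation, Ann. Probab. 44 (2016).
\bibitem{RSZ} M. R\"ockner, S. Shang, T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, Math. Ann. 390 (2024).
\bibitem{RT} C. Rovira, S. Tindel, Sharp Laplace asymptotics for a parabolic SPDE, Stochastics Stochastics Rep. 69 (2000).
\bibitem{Ve} A. Yu. Veretennikov, On large deviations in the averaging principle for SDE's with a ``full dependence'', correction, arXiv:math/0502098.
\bibitem{WRD} W. Wang, A. J. Roberts, J. Duan, Large deviations for slow-fast stochastic partial differential equations, arXiv:1001.4826.
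\end{thebibli
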